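\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fsp}{\mathfrak{fsp}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of the characterization of the symplectic Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\g$ be a Lie algebra over a field $\F$ whose characteristic is not $2$.
The \emph{extremal} elements of $\g$ are the nonzero $x\in\g$ with
$$[x,[x,\g]]\subseteq \F x.$$

The basic theory of Lie algebras generated by such elements is due to Cohen,
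Steinbach, Ushirobira and Wales \cite{CSUW01}. Cohen and Ivanyos
\cite{CI06,CI07} attached a point-line geometry to these algebras and related
it to buildings, and in \cite{CRS15,CF18} this geometry is used to recognize
the classical Lie algebras. That approach requires the geometry to have lines.

There are no lines for the finitary symplectic Lie algebra $\fsp(V,f)$ of a
nondegenerate symplectic space $(V,f)$. Cuypers and Fleischmann
\cite[Theorem 1.1]{CF23} found the following characterization of this algebra.
Here $\langle x,y\rangle$ is the subalgebra generated by $x$ and $y$, and
simple Lie algebras are, as usual, nonabelian.

\begin{thm}\label{main}
Suppose that $\F$ is a field of characteristic $\neq 2$ and that $\g$ is a
simple Lie algebra over $\F$, generated by the set $E$ of its extremal
elements, such that:
\begin{enumerate}[\rm (a)]
\item if $x,y\in E$, then $[x,y]=0$ or $\langle x,y\rangle\cong\sltwo(\F)$;
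\item if $x,y,z\in E$ and $[x,y]\neq0$, then $[u,z]=0$ for some
$u\in E\cap\langle x,y\rangle$.
\end{enumerate}
Then there are a nondegenerate symplectic space $(V,f)$ over $\F$ and an
isomorphism $\g\to\fsp(V,f)$ which takes every extremal element to an element
of rank $1$.
\end{thm}

The theorem accounts for the exceptional case in later work on extremal
elements; see for instance the introduction of \cite{DM25}. The only proof in
this generality that we know of is the one in \cite{CF23}, which we quote from
its arXiv version. There the geometry of $\sltwo$-subalgebras of $\g$ is
identified by a classification theorem of Cuypers \cite{Cuy94}, and is shown to
determine the Lie product up to a scalar. An inductive bound on $\dim\g$ then
allows the underlying vector space to be identified by a theorem of Schillewaert
and Van Maldeghem \cite{SvM13} on Veroneseans. Infinite dimensional algebras are
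treated as direct limits.

In this paper we give a proof that needs only linear algebra and none of the
steps just listed. It makes no case distinction on the dimension or on the
field. We fix $x\in E$, with centralizer $C_\g(x)$, and put
$$V=\g/C_\g(x),\qquad f(\bar a,\bar b)=\tfrac12\, g(x,[a,b]),$$
where $g$ is the extremal form, given by $[x,[x,a]]=2g(x,a)x$. The isomorphism
sends an extremal element $y$ with $g(x,y)=1$ to the map
$v\mapsto f(\bar y,v)\bar y$.

Up to a scalar, $f$ is the Kirillov--Kostant--Souriau form of the functional
$g(x,\cdot)$, see \cite{Kir04}. This choice is suggested by the classical fact
that the minimal nilpotent orbit of a complex symplectic Lie algebra is doubly
covered by the set of nonzero vectors of the natural module, see for example
\cite{BK94}. No result from these sources is needed.

Sections \ref{sec:extremal} and \ref{sec:sympl} contain known facts on extremal
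elements and on $\fsp(V,f)$. We include their short proofs, so that the paper is
self-contained. The proof of Theorem \ref{main} then takes two steps.

In Section \ref{sec:space} we read condition (b) as three linear equations.
Solving them expresses both $g(y,z)$ and $[y,z]$ in terms of $f$, for extremal
$y,z$ with $g(x,y)=g(x,z)=1$. We deduce that these elements span $\g$ and that
their intended images span $\fsp(V,f)$.

In Section \ref{sec:final} we observe that the two spanning families have the
same Gram matrix with respect to nondegenerate forms. So they satisfy the same
linear relations, and the isomorphism follows.

\section{Extremal elements}\label{sec:extremal}

Throughout the paper $\F$ has characteristic $\neq2$, and $\g$ is a Lie algebra
over $\F$ generated by the set $E$ of its extremal elements. For $x\in E$ define
the linear form $g_x$ on $\g$ by $[x,[x,a]]=2g_x(a)x$. Note that $g_x(a)=0$
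whenever $a$ commutes with $x$. For $\lambda\in\F$ and $a\in\g$ put
$$\exp(x,\lambda)a=a+\lambda[x,a]+\lambda^2g_x(a)x.$$

\begin{prop}[{\cite[Section 2]{CSUW01}}]\label{basic}\leavevmode
\begin{enumerate}[\rm (i)]
\item Each $\exp(x,\lambda)$ is an automorphism of $\g$, and so preserves $E$.
\item The set $E$ spans $\g$.
\item There is a symmetric bilinear form $g$ on $\g$ with $g(x,\cdot)=g_x$ for
all $x\in E$. It is associative, that is, $g([a,b],c)=g(a,[b,c])$ for all
$a,b,c\in\g$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The derivation $D=\ad x$ satisfies $D^3=0$, so
$\exp(x,\lambda)=1+\lambda D+\frac12\lambda^2D^2$ has inverse
$\exp(x,-\lambda)$. Expand $[\exp(x,\lambda)a,\exp(x,\lambda)b]$ in powers of
$\lambda$. By the Leibniz rule, the terms of degree at most $2$ add up to
$\exp(x,\lambda)[a,b]$. The coefficient of $\lambda^3$ is
$g_x(a)D^2b-g_x(b)D^2a=0$, and that of $\lambda^4$ is a multiple of $[x,x]=0$.

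(ii) For $x,y\in E$ we have $2[x,y]=\exp(x,1)y-\exp(x,-1)y$. Hence the span of
$E$ is a subalgebra.

(iii) Let $x,y\in E$ and $h=[x,y]$. The Jacobi identity gives
$[y,[x,h]]=[x,[y,h]]$, that is, $g_x(y)h=g_y(x)h$. So $g_x(y)=g_y(x)$, both sides
being $0$ if $h=0$. For $a=\sum\alpha_ix_i$ and $b=\sum\beta_jy_j$ with
$x_i,y_j\in E$ we can therefore put
$$g(a,b)=\sum_i\alpha_ig_{x_i}(b)=\sum_j\beta_jg_{y_j}(a).$$
The first sum does not depend on the expression chosen for $b$, nor the second
on that for $a$. Thus $g$ is a well defined symmetric bilinear form.

An automorphism $\sigma$ satisfies $g_{\sigma x}(\sigma a)=g_x(a)$, so it
preserves $g$. In particular $g(\exp(x,\lambda)a,c)=g(a,\exp(x,-\lambda)c)$.
The difference of these equations for $\lambda=\pm1$ gives
$g([a,x],c)=g(a,[x,c])$ for $x\in E$, and (ii) finishes the proof.
\end{proof}

For $y,z\in E$ and $h=[y,z]$ we now have
\begin{equation}\label{table}
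[y,h]=2g(y,z)y,\qquad [z,h]=-2g(y,z)z,
\end{equation}
so $\langle y,z\rangle$ is spanned by $y$, $z$ and $h$.

\begin{lem}\label{commute}
Suppose $\g$ is simple and satisfies condition {\rm(a)} of Theorem \ref{main}.
Then two elements $y,z\in E$ commute if and only if $g(y,z)=0$. Moreover, $g$ is
nondegenerate.
\end{lem}

\begin{proof}
We already noted that $[y,z]=0$ implies $g(y,z)=0$. If $g(y,z)=0$, then
$\langle y,z\rangle$ is nilpotent by \eqref{table}, so $[y,z]=0$ by (a). As $\g$
is not abelian, it follows that $g\neq0$. The radical of $g$ is then a proper
ideal, and hence zero.
\end{proof}

\section{The symplectic Lie algebra}\label{sec:sympl}

Let $V$ be a vector space over $\F$, of any dimension, with a nondegenerate
alternating form $f$. The Lie algebra $\fsp(V,f)$ consists of the linear maps
$s:V\to V$ of finite rank with $f(sv,w)=-f(v,sw)$ for all $v,w\in V$. This
condition says that the bilinear form $(v,w)\mapsto f(sv,w)$ is symmetric.

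For $v,w\in V$ define elements $t_v$ and $v\circ w$ of $\fsp(V,f)$ by
$$t_v(u)=f(v,u)v,\qquad v\circ w=t_{v+w}-t_v-t_w.$$
Then $(v\circ w)(u)=f(v,u)w+f(w,u)v$. So $v\circ w$ is bilinear in $v$ and $w$,
with $v\circ v=2t_v$, and
\begin{equation}\label{bracket}
[t_v,t_w]=f(v,w)\,v\circ w.
\end{equation}
Let $\kappa(s,s')=-\tr(ss')$, a symmetric bilinear form on $\fsp(V,f)$. The map
$st_v:u\mapsto f(v,u)sv$ has trace $f(v,sv)$, whence
\begin{equation}\label{trace}
\kappa(s,t_v)=f(sv,v),\qquad \kappa(t_v,t_w)=f(v,w)^2.
\end{equation}

The next lemma is standard. The induction in its proof is the one used for
\cite[Theorem 3.1]{CF23}.

\begin{lem}\label{fsp}
The form $\kappa$ is nondegenerate, and the maps $t_v$ span $\fsp(V,f)$.
\end{lem}

\begin{proof}
Let $0\neq s\in\fsp(V,f)$. The symmetric form $(v,w)\mapsto f(sv,w)$ is nonzero,
so there is a vector $v$ with $\kappa(s,t_v)=f(sv,v)\neq0$. This proves the first
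claim. The map $s-f(sv,v)^{-1}t_{sv}$ vanishes on $v$. It also vanishes on
$\ker s$, since $f(sv,u)=f(su,v)=0$ for $u\in\ker s$. So it has smaller rank than
$s$, and the second claim follows by induction on the rank.
\end{proof}

\section{The symplectic space}\label{sec:space}

From now on $\g$ satisfies the hypotheses of Theorem \ref{main}. Fix an arbitrary
$x\in E$. Let $C_\g(x)=\{a\in\g\mid[x,a]=0\}$, and write $a\mapsto\bar a$ for the
projection onto the vector space $V=\g/C_\g(x)$. Since $g$ is nondegenerate, the
alternating form $(a,b)\mapsto g(x,[a,b])=g([x,a],b)$ on $\g$ has radical
$C_\g(x)$. Therefore
$$f(\bar a,\bar b)=\tfrac12\,g(x,[a,b])$$
defines a nondegenerate alternating form on $V$. Put
$$A_x=\{y\in E\mid g(x,y)=1\}.$$
By Lemma \ref{commute}, every extremal element either commutes with $x$ or is a
scalar multiple of an element of $A_x$. As $x$ is not central, $A_x$ is nonempty.

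The following lemma is the heart of the proof, and the only place where
condition (b) is used.

\begin{lem}\label{midpoint}
Let $y,z\in A_x$. Then
\begin{equation}\label{square}
g(y,z)=f(\bar y,\bar z)^2.
\end{equation}
If $[y,z]\neq0$, then there is an element $m\in A_x$ such that
\begin{equation}\label{mid}
2\bar m=\bar y+\bar z\qquad\text{and}\qquad [y,z]=f(\bar y,\bar z)(4m-y-z).
\end{equation}
\end{lem}

\begin{proof}
Put $h=[y,z]$, $c=f(\bar y,\bar z)$ and $d=g(y,z)$. If $h=0$, then $c=d=0$. So
assume $h\neq0$, in which case $d\neq0$ by Lemma \ref{commute}. The definition of
$f$ and \eqref{table} give
$$g(x,h)=2c,\qquad f(\bar y,\bar h)=d,\qquad f(\bar z,\bar h)=-d.$$
By (b), some nonzero element $u=\alpha y+\beta z+\gamma h$ commutes with $x$.
Then $\bar u=0$ and $g(x,u)=0$, so
\begin{align*}
0&=f(\bar u,\bar h)=(\alpha-\beta)d,\\
0&=g(x,u)=\alpha+\beta+2\gamma c,\\
0&=f(\bar y,\bar u)=\beta c+\gamma d.
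\end{align*}
The first two equations give $\alpha=\beta=-\gamma c$, and so $\gamma\neq0$. The
third now gives $d=c^2$, which is \eqref{square}. In particular $c\neq0$. The
equation $\bar u=0$ becomes $\bar h=c(\bar y+\bar z)$.

Define $m\in E$ by
$$4m=\exp(y,c^{-1})z=z+c^{-1}h+y.$$
Then $g(x,4m)=1+2+1$, so $m\in A_x$. Furthermore $4\bar m=2(\bar y+\bar z)$ and
$h=c(4m-y-z)$.
\end{proof}

\begin{remark}
In homogeneous form, \eqref{square} reads
$g(x,[y,z])^2=4g(x,y)g(y,z)g(z,x)$. This is a relation between the four
parameters attached to a triple of extremal elements in
\cite[Section 5]{CSUW01}. It expresses that the quadratic polynomial considered
in the proof of \cite[Lemma 2.7]{CF23} has discriminant zero.
\end{remark}

If $y\in A_x$ and $z\in E$ commutes with $x$, then $g(x,z)=0$ and
$g(x,[z,y])=g([x,z],y)=0$. Hence in that case
\begin{equation}\label{pm}
y_\pm:=\exp(z,\pm1)y=y\pm[z,y]+g(y,z)z\ \in A_x.
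\end{equation}

\begin{lem}\label{spang}
For every $x\in E$, the set $A_x$ spans $\g$.
\end{lem}

\begin{proof}
Let $U$ be the span of $A_x$, and let $y\in A_x$ and $z\in E$. If $z$ commutes
with $x$, then $2[z,y]=y_+-y_-\in U$ by \eqref{pm}. Otherwise $z$ is a multiple
of an element of $A_x$, and $[z,y]\in U$ by Lemma \ref{midpoint}. Since $E$ spans
$\g$, the subspace $U$ is a nonzero ideal. So $U=\g$.
\end{proof}

\begin{lem}\label{spanfsp}
The maps $t_{\bar y}$ with $y\in A_x$ span $\fsp(V,f)$.
\end{lem}

\begin{proof}
Let $S$ be their span, and let $y\in A_x$. We claim that
$\bar y\circ\bar z\in S$ for every $z\in E$ with $[y,z]\neq0$. If $z$ commutes
with $x$, this holds because $\bar z=0$. Otherwise we may scale $z$ to lie in
$A_x$, and then
$$\bar y\circ\bar z=4t_{\bar m}-t_{\bar y}-t_{\bar z}\in S,$$
with $m$ as in \eqref{mid}.

The claim applies to all $z\in A_y$, and these span $\g$ by Lemma \ref{spang},
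used with $y$ in place of $x$. So $\bar y\circ V\subseteq S$. By the same lemma
the vectors $\bar y$ with $y\in A_x$ span $V$. Thus $S$ contains
$t_v=\frac12v\circ v$ for all $v\in V$, and $S=\fsp(V,f)$ by Lemma \ref{fsp}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:final}

We keep the notation of the previous section. By \eqref{trace} and
\eqref{square},
$$g(y,z)=\kappa(t_{\bar y},t_{\bar z})\qquad\text{for all }y,z\in A_x.$$
Consider finite sums $a=\sum\lambda_iy_i$ and $s=\sum\lambda_it_{\bar y_i}$ with
the same $\lambda_i\in\F$ and $y_i\in A_x$. Then $g(a,z)=\kappa(s,t_{\bar z})$
for all $z\in A_x$. Both forms are nondegenerate, the elements $z$ span $\g$ by
Lemma \ref{spang}, and the elements $t_{\bar z}$ span $\fsp(V,f)$ by Lemma
\ref{spanfsp}. Hence $a=0$ if and only if $s=0$. It follows that there is a
linear bijection
$$\varphi:\g\to\fsp(V,f)\quad\text{with}\quad
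\varphi(y)=t_{\bar y}\ \text{ for all }y\in A_x.$$

It suffices to check on pairs $y,z\in A_x$ that $\varphi$ preserves the Lie
product. If $[y,z]=0$, then $f(\bar y,\bar z)=0$, so $[t_{\bar y},t_{\bar z}]=0$
by \eqref{bracket}. If $[y,z]\neq0$, then \eqref{mid} and \eqref{bracket} give
$$\varphi([y,z])=f(\bar y,\bar z)(4t_{\bar m}-t_{\bar y}-t_{\bar z})
=f(\bar y,\bar z)\,\bar y\circ\bar z=[t_{\bar y},t_{\bar z}].$$
So $\varphi$ is an isomorphism of Lie algebras.

Finally, let $z\in E$. As $\varphi(z)\neq0$, it has rank $1$ as soon as it is a
multiple of some $t_w$. This is clear if $z$ is a multiple of an element of
$A_x$. Otherwise $z$ commutes with $x$. Since $A_x$ spans $\g$, we can choose
$y\in A_x$ with $g(y,z)\neq0$. The elements $y_\pm\in A_x$ of \eqref{pm} satisfy
$y_++y_--2y=2g(y,z)z$, and their images in $V$ are $\bar y\pm w$, where
$w=\overline{[z,y]}$. Therefore
$$2g(y,z)\varphi(z)=t_{\bar y+w}+t_{\bar y-w}-2t_{\bar y}=2t_w.$$
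This completes the proof of Theorem \ref{main}. \qed

\end{document}
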